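\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A quantized central-spin signature of many-body localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a central spin coupled with strength $A/K$ to each of the $K$ spins of a disordered chain. Its flip probability, integrated over its level splitting, obeys an exact bound that contains no parameter of the chain. Let $R\in[0,1]$ be the fraction of this bound that is reached at times proportional to $K$. For $K\to\infty$, weak coupling and small rescaled time, we prove that $R\to1$ if the spin echo of the chain decays, and that $R\to0$ if the chain has quasi-local l-bits with nondegenerate transition frequencies. The two phases are thus distinguished in a number of runs that does not grow with $K$, and the linear duration is optimal for this type of measurement. We also show that a localized chain acts on the central spin exactly as a Poisson gas of two-level systems. In a dilute limit, the signal is a Bessel transform that determines the distribution of l-bit transition amplitudes. All assumptions concern the isolated chain.
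\end{abstract}

\maketitle

\emph{Introduction.---}A strongly disordered interacting system can fail to act as its own heat bath \cite{BAA}. This many-body localization (MBL) is described by quasi-local conserved spins, the l-bits \cite{lbits}. Their existence has been proved for several chains under an assumption on level spacings \cite{Imbrie,DHH,Borgnia}. Numerical evidence suffers from strong finite-size drifts \cite{Sierant}, so it is important to have experimental signatures that survive in large systems.

Hetterich, Yao, Serbyn, Pollmann and Trauzettel \cite{Het} proposed a central spin as such a detector. For up to 14 spins, they found that its autocorrelation spectrum shows level repulsion in the ergodic phase and an $\omega^{-4}$ tail in the localized phase. However, resolving level repulsion takes a time exponential in $K$. Moreover, we show below that for a N\'eel initial state the total weight of this spectrum vanishes as $K\to\infty$. Other single-spin probes were studied in Refs.~\cite{Vasseur,vN}. Ng \emph{et al.} \cite{Ng} reached about $10^2$ spins with a central qudit and a coupling $\propto K^{-1/2}$. With that scaling, the large-$K$ dynamics of the probe at fixed time is that of a Gaussian bath. A further difficulty is that the central spin can itself delocalize the chain \cite{Ponte,Het}.

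Here we construct a central-spin detector whose contrast provably survives the thermodynamic limit. To our knowledge it is the first one. Its output tends to $1$ or $0$ according to the phase, with no adjustable parameter. We treat the back-action on the chain to all orders and do not assume that the coupled system is localized.

Several physical ingredients are known. Localized systems have discrete local spectra \cite{NGH} and long-lived spin echoes \cite{echo}, and their resonances saturate under driving \cite{GKD}. The golden rule breaks down when the discreteness of a bath is resolved \cite{Micklitz}, and a coupling $\propto1/K$ produces of order one first-order resonances \cite{Ponte}. Our contributions are the two theorems below and the detector that follows from them. Proofs are in the supporting material.

\emph{Model.---}On a ring of $K$ spins $1/2$, with $\vec I=\sum_i\vec I_i$ and $A>0$, let
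\begin{equation}
H=H_0+hS^z+\frac AK\,\vec S\cdot\vec I,\qquad H_0=\sum_iH_i,\qquad H_i=B_iI_i^z+J_i\,\vec I_i\cdot\vec I_{i+1}.
\label{model}
\end{equation}
The fields $B_i$ are independent and uniform in $[-W,W]$. The $J_i$ are bounded, independent and identically distributed, and independent of the fields. The model of Ref.~\cite{Het} has $J_i=J$ and $h=0$; we let the splitting $h$ be tunable. Both theorems also hold with any other translation-covariant, finite-range exchange that conserves $I^z$.

We prepare the central spin in $|{\uparrow}\rangle$ and the chain at infinite temperature. Let $P(h,t)$ be the probability of finding $|{\downarrow}\rangle$ at time $t$. With $\E$ the disorder average, our signal is
\begin{equation}
R_K(A,s)=\frac{4}{\pi s}\,\E\int_{-\infty}^\infty dh\,P(h,t),\qquad s=\frac{A^2t}{K}.
\end{equation}

\emph{Sum rule and ergodic phase.---}Write $\tr$ for the normalized trace, $\langle\cdot\rangle=\E\tr(\cdot)$, and $O(t)=e^{iH_0t}Oe^{-iH_0t}$. The relevant property of the isolated chain is the stimulated-echo correlator, and we measure its size by a number $\beta$:
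\begin{equation}
G(t,w)=\langle I^-I^+(t)I^-(t+w)I^+(w)\rangle,\qquad
\beta(t)^2=\sup_{0<T\le t}\frac1{K^2T}\iint_{[-T,T]^2}|G|.
\end{equation}

\textbf{Theorem 1.} \emph{There is an absolute constant $C$ such that, for every $H_0$ commuting with $I^z$ and all $K,A,s$,}
\begin{equation}
1-C\beta(t)\sqrt s\;\le\;R_K(A,s)\;\le\;1 .
\label{thm1}
\end{equation}
\emph{The upper bound holds for each sample.}

The value $R=1$ is the lowest-order golden-rule result. By Eq.~\eqref{thm1}, no bath exceeds it, and only a bath with a large $\beta$ can fall far below it at small $s$. We characterize the ergodic phase by the decay of the echo.

\textbf{(E)} There are an integrable $f\ge0$ and a bounded $\eta$ with $\eta(\infty)=0$, both independent of $K$, such that for $|t|,|w|\le K^2$
\[
|G(t,w)|\le K^2[f(t)+f(w)]+K\eta(\min\{|t|,|w|\}).
\]

The first term accounts for products of two-point functions and the second for the connected part. No decay rate is required of $\eta$. Under (E),
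\begin{equation}
\liminf_{K\to\infty}R_K(A,s)\ge1-2C\sqrt{s\textstyle\int f}\qquad\text{for every }A>0 .
\label{erg}
\end{equation}

\emph{The localized chain as a Poisson gas.---}We characterize the localized phase by its l-bits. The symbol $O(r^{-\infty})$ means decay faster than every power.

\textbf{(L)} For every $K$, a unitary $\cU$ commuting with $I^z$ makes $\cU^\dagger H_0\cU$ diagonal in the product basis $|\sigma\rangle$. For $O_i=I_i^+$ and $O_i=H_i$, there are uniformly bounded operators $O_{i,r}$ on $[i-r,i+r]$ with $\E\|\cU^\dagger O_i\cU-O_{i,r}\|=O(r^{-\infty})$, uniformly in $K>2r$. Each $O_{i,r}$ is a function of the disorder in its interval, the same function for all $i$ and $K$.

This has the form of the conclusions of Refs.~\cite{Imbrie,DHH,Borgnia}, with the added requirement of local dependence on the disorder. It allows rare thermal regions and any localization length.

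A \emph{line} of $\sigma$ is a transition to a configuration whose magnetization differs by one. If $\sigma^+$ and $\sigma^-$ are the configurations of higher and lower magnetization, its frequency and amplitude are
\[
\omega=E(\sigma^+)-E(\sigma^-),\qquad z=|\langle\sigma^+|\cU^\dagger I^+\cU|\sigma^-\rangle| .
\]
We count only lines with $z>0$. Under (L), lines are also defined on the infinite chain. There we require the following, for uniformly random $\sigma$.

\textbf{(N)} Almost surely, different lines of $\sigma$ have different frequencies.

Let $m(d\omega,dz)$ be the mean number of lines per site. We show that $\int z^2dm=1$ and that $m=d\omega\,\nu_\omega(dz)$. For each $h$, draw Poisson points $(\epsilon_k,z_k)$ with intensity $d\epsilon\,\nu_h(dz)$. Attach a maximally mixed spin $\vec s_k$ to each point and set
\begin{equation}
H_{\rm gas}=\sum_k\epsilon_ks_k^z+\frac A2\sum_kz_k\,\chi(\epsilon_k,z_k)\,(S^-s_k^++S^+s_k^-),
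\label{gas}
\end{equation}
where $\chi$ is a cutoff. Let $D[\chi]$ be the mean flip probability in this gas at time $\tau=s/A^2$, integrated over $h$. Fix a smooth even probability density $\psi$ supported in $[-1,1]$, and put $\chi_M=\hat\psi(\epsilon/M)$, where $\hat\psi$ is its Fourier transform.

\textbf{Theorem 2.} \emph{Assume (L) and (N). For all $A,s>0$ the following limits exist and agree:}
\begin{equation}
R(A,s):=\lim_{K\to\infty}R_K(A,s)=\frac4{\pi s}\lim_{M\to\infty}D[\chi_M].
\label{limit}
\end{equation}
\emph{Moreover, for all $s,\theta>0$, with $J_0$ the Bessel function,}
\begin{align}
\lim_{A\to0}R(A,s)&=0,\label{zero}\\
\lim_{A\to0}R(A,\theta A)&=\int z^2\,dm\int_0^1J_0(\theta zv)\,dv .\label{bessel}
\end{align}

The mechanism behind Eq.~\eqref{zero} is that the few lines of a given eigenstate miss the resonance of the central spin, although the averaged spectrum is continuous.

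\emph{Detecting and characterizing MBL.---}Equations \eqref{erg} and \eqref{zero} give
\begin{equation}
\lim_{s\to0}\,\liminf_{A\to0}\,\liminf_{K\to\infty}R_K(A,s)=
\begin{cases}1&\text{under (E)},\\0&\text{under (L) and (N)}.\end{cases}
\label{index}
\end{equation}
The signal of each sample lies in $[0,1]$, so Markov's inequality gives the same dichotomy for a single sample with probability tending to one.

For the model \eqref{model} with $A\le W$, it suffices to draw $h$ uniformly from $[-3W,3W]$ in each run. Fix a small $s$. For large $K$, the mean flip probability per run is then at least $\pi s/(48W)$ under (E), whereas it tends to zero with $A$ under (L) and (N). Counting flips in a $K$-independent number of runs therefore decides between the phases. Each run lasts $sK/A^2$.

This duration cannot be shortened by more than a constant factor. Suppose that each run starts from the state above and draws $h$ from a density bounded by $p_0$. By Theorem 1, runs of total duration $t_{\rm tot}$ produce on average at most $\pi p_0A^2t_{\rm tot}/(4K)$ flips. For $t_{\rm tot}=o(K)$, no chain gives a signal.

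The central spin also measures properties of the l-bits. Multiplying the right-hand side of Eq.~\eqref{bessel} by $\theta=At/K$ and differentiating gives $\int z^2J_0(\theta z)\,dm$. This is the Fourier transform of a radial measure in the plane, so it determines the distribution of the amplitudes $z$. For Ising exchange $z=1$, and the integrated flip probability \emph{decreases} between the first two zeros of $J_0$. This is Torrey's nutation \cite{Torrey}, with a single spin in place of the driving field.

\emph{Conclusion.---}A central spin distinguishes MBL from ergodic behavior in the thermodynamic limit, with a quantized signal and in linear time. Theorem 1 is unconditional. We verify (L) and (N) for the random-field Ising chain, and for the Heisenberg chain with any positive density of broken bonds at any $W>0$. We verify (E) for a random-matrix bath. For the Heisenberg chain with uniform $J\ne0$, these conditions serve as definitions of the two phases, and we do not prove for which $W$ they hold. We give no convergence rates in Theorem 2 and make no claim about the coupled system at infinite time.

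\section*{Supporting material}

\subsection{Notation}

We have $S^zI^z=(S^z+I^z)S^z-1/4$, and $S^z+I^z$ is conserved. In each sector, the longitudinal coupling therefore shifts $h$ by at most $A$. This leaves $\int P\,dh$ unchanged, and we drop the term. In the interaction picture with time $\tau=t/K$, the propagator $U$ is generated by
\[
V(\tau)=S^-X(\tau)+S^+X^\dagger(\tau),\qquad X(\tau)=\tfrac A2e^{-ihK\tau}I^+(K\tau).
\]
Put $a=\langle{\uparrow}|U|{\uparrow}\rangle$ and $b=\langle{\downarrow}|U|{\uparrow}\rangle$, so that $P=\tr b^\dagger b$. For operators, $\|\cdot\|$ is the operator norm and
\[
\|O\|_p^p=\int dh\,\E\tr|O|^p .
\]
These norms are unitarily invariant and satisfy H\"older's inequality. Two propagators obey
\begin{equation}
\|b-b'\|_2^2\le2\|U-U'\|_2^2\le4\|U-U'\|_1,\qquad\|U-U'\|_p\le\int\|V-V'\|_p\,d\tau .
\label{duh}
\end{equation}

For a real kernel $k$, let $Q[k]=\iint k(\tau,\tau')X^\dagger(\tau)X(\tau')$. Plancherel's theorem in $h$ and $\tr I^-I^+=K/2$ give
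\begin{align}
\Big\|\int\varphi X\,d\tau\Big\|_2^2&=\frac{\pi A^2}4\int|\varphi|^2,\label{lin}\\
\|Q[k]\|_2^2&=\frac{\pi A^4}{8K}\int d\lambda\,du\,du'\,k(u+\lambda,u)\,k(u'+\lambda,u')\,G(K\lambda,K(u-u')).\label{quad}
\end{align}
If $k$ is supported in $\Delta\times\Delta$ for an interval $\Delta$ of length $T$, it follows that
\begin{equation}
\|Q[k]\|_2\le A^2T\,\beta(KT)\sup|k| .
\label{Qb}
\end{equation}
Exchanging $X$ and $X^\dagger$ replaces $G(t,w)$ by $G(-w,t)$, by cyclicity of the trace. Our estimates therefore hold for both orders. From now on $C$ may change from line to line.

\subsection{A nonperturbative bound on the propagator}

For a time interval $\Delta$, define
\[
Z=-i\int_\Delta V,\qquad Y=-\iint_{\tau>\tau'\text{ in }\Delta}V(\tau)V(\tau'),\qquad\Lambda=\tfrac12(Y-Y^\dagger),\qquad\Gamma(\Delta)=e^Ze^\Lambda .
\]
The operator $Z$ flips the central spin, and $\Lambda$ commutes with $S^z$. Divide the total interval into $2^n$ equal parts. Let $\Gamma_n$ be the time-ordered product of the $\Gamma(\Delta)$ over these parts, and let $x_n$ and $y_n$ bound $\|Z\|_2$ and $\|Y\|_2$ on them. The next lemma adapts the sewing argument of rough-path theory \cite{sewing}.

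\textbf{Lemma 1.} $\|U-\Gamma_n\|_1\le C\sum_{j>n}2^jy_j(x_j+y_j)$.

\emph{Proof.} For anti-Hermitian $F,F'$ we have
\begin{align*}
\|e^Fe^{F'}-e^{F+F'}\|_1&\le\tfrac12\|[F,F']\|_1,\\
\|e^Fe^{F'}-e^{F+F'}e^{[F,F']/2}\|_1&\le C\|[F,[F,F']]\|_1+C\|[F',[F,F']]\|_1 .
\end{align*}
Both follow from Duhamel's formula. Indeed, $e^{-v(F+F')}e^{vF}e^{vF'}$ has the generator $e^{-v(F+F')}(e^{vF}F'e^{-vF}-F')e^{v(F+F')}$. Its norm is at most $v\|[F,F']\|_1$, and it differs from $v[F,F']$ by integrals of conjugated double commutators.

Let $\Delta$ have the earlier half $\Delta'$ and the later half $\Delta''$, both of generation $j$. Since $Y+Y^\dagger=Z^2$,
\[
Z=Z'+Z'',\qquad\Lambda=\Lambda'+\Lambda''+\tfrac12[Z'',Z'],\qquad\|Z'\|_4^2,\ \|Z''\|_4^2\le2y_j .
\]
In $e^{Z''}e^{\Lambda''}e^{Z'}e^{\Lambda'}$, exchanging the middle factors costs $Cx_jy_j$. Replacing $e^{Z''}e^{Z'}$ by $e^Ze^{[Z'',Z']/2}$ costs $Cx_jy_j$, by H\"older's inequality with exponents $2,4,4$. Merging the last three exponentials costs $Cy_j^2$. Hence $\|\Gamma_j-\Gamma_{j-1}\|_1\le C2^jy_j(x_j+y_j)$. For each $h$ and each sample, $V$ is continuous, so $\Gamma_j\to U$. Fatou's lemma completes the proof. $\square$

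\subsection{Sum rule and proof of Theorem 1}

The term of order $2n$ in the Dyson series for $a$ depends on $h$ only through $e^{ihK\lambda}$, where $\lambda\in[0,\tau]$ is the total time spent in $|{\downarrow}\rangle$. Thus
\[
1-\tr a=\int_0^\tau\kappa(\lambda)e^{ihK\lambda}d\lambda .
\]
Order $2n$ contributes at most $\|X\|^{2n}\lambda^{n-1}\tau^n/[(n-1)!\,n!]$ to $|\kappa|$. So $\kappa$ is bounded and continuous at zero, and only $n=1$ contributes to $\kappa(0)=A^2\tau K/8$.

Extend $\kappa$ by $\kappa(-\lambda)=\overline{\kappa(\lambda)}$. Its Fourier transform is $2\operatorname{Re}(1-\tr a)=\tr|1-a|^2+\tr|b|^2\ge0$, where we used $a^\dagger a+b^\dagger b=1$. A nonnegative Fourier transform of an integrable function that is continuous at zero is integrable, and inversion holds at zero. For every sample, therefore,
\begin{equation}
\int dh\,P+\int dh\,\tr|1-a|^2=\frac{2\pi}K\kappa(0)=\frac{\pi s}4 .
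\label{sum}
\end{equation}
This is a relative of the trace identities of Zakharov--Shabat scattering \cite{ZS}. It gives the upper bound.

For the lower bound, Eqs.~\eqref{lin} and \eqref{Qb} allow $x_n^2=s2^{-n}$ and $y_n=\beta s2^{-n}$. Lemma 1 gives
\begin{equation}
\|U-\Gamma_0\|_2^2\le C(\beta s^{3/2}+\beta^2s^2).
\label{onestep}
\end{equation}
The part of $\Gamma_0$ that commutes with $S^z$ is $(\cosh Z)e^\Lambda$, which is within $2y_0$ of the identity in $\|\cdot\|_2$. By Eq.~\eqref{sum}, $1-R_K\le C(\beta\sqrt s+\beta^2s)$. Since also $1-R_K\le1$, Theorem 1 follows. $\square$

Under (E), $\beta(K\tau)^2\le4\int f+\sup_{T\le K\tau}4T\bar\eta(T)/K$, where $\bar\eta(T)$ is the average of $\eta(\min\{|t|,|w|\})$ over $[-T,T]^2$. Since $\bar\eta$ is bounded and tends to zero, the supremum vanishes as $K\to\infty$. This gives Eq.~\eqref{erg}.

We next justify the finite window for $h$. For isotropic exchange, $[H_0,I^+]=\sum_iB_iI_i^+$, so the normalized spectral measure of $I^+$ has second moment at most $W^2$. As a function of $h$, $(4/\pi s)\langle|Z|^2\rangle$ is this measure convolved with a Fej\'er kernel of width $1/t$. For large $K$, at most $1/4+o(1)$ of its weight lies in $|h|>2W$. At each $h$, the flip probability of $\Gamma_0$ is at most $\tr|Z|^2$. By Eqs.~\eqref{thm1} and \eqref{onestep}, the window $|h|\le2W$ thus carries at least $\pi s/8$ when $\beta^2s$ is small. Restoring the shift of $h$ widens the window by at most $A\le W$ on each side.

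\subsection{Spectral lines of a localized chain}

Assume (L) and work in the basis defined by $\cU$. We may take $H_{i,r}$ Hermitian. By averaging over global $z$ rotations, we may take $I^+_{i,r}$ to raise $I^z$ by one. Taking differences in $r$ gives $I^+=\sum_\alpha O_\alpha$ and $H_0=\sum_\alpha H_\alpha$. The terms with label $\alpha$ act on an arc $[\alpha]$ of radius $r_\alpha$, and the last remainder acts on the whole ring. All moments of $\|O_\alpha\|$ and $\|H_\alpha\|$ are $O(r_\alpha^{-\infty})$. The same expansions define $\omega$ and $z$ on the infinite chain by almost surely convergent series.

From now on $\E$ includes the average over $\sigma$. The \emph{anchor} of a line is the left end of a shortest arc containing its flipped sites. Put $\mu_i=\sum z^2\delta_\omega$, summed over the lines of $\sigma$ anchored at $i$. Define $\mu_i^{(r)}$ in the same way from $\sum_jI^+_{j,r}$ and the diagonal part of $\sum_jH_{j,r}$. It depends only on $\sigma$ and the disorder within distance $4r$ of $i$. For $r\le K/10$, it is the same function on the ring and on the infinite chain.

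Only arcs containing $i$ contribute to lines anchored at $i$. The vector of their complex amplitudes has Euclidean norm at most $2\sum_{[\alpha]\ni i}\|O_\alpha\|$, and truncation changes it by at most the part of this sum with $r_\alpha>r$. The frequency of a line flipping sites in $[i,i+2r]$ changes by at most $2\sum\|H_\alpha\|$, summed over the arcs with $r_\alpha>r$ that meet this interval. Consequently:

\begin{itemize}
\item The mass of $\mu_i$ has bounded moments of all orders. In particular, $\int z^4dm<\infty$.
\item Lines of diameter above $r$ carry mean mass $O(r^{-\infty})$.
\item For bounded Lipschitz $\varphi$, in every moment,
\begin{equation}
\Big|\int\varphi\,d\mu_i-\int\varphi\,d\mu_i^{(r)}\Big|\le(\sup|\varphi|+\operatorname{Lip}\varphi)\,O(r^{-\infty}).
\label{loc}
\end{equation}
The random error factor does not depend on $\varphi$. The bound also holds for raising and lowering lines separately.
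\end{itemize}

On the ring, the mean mass per site is $2\tr(I^-I^+)/K=1$, so $\int z^2dm=1$. Each line raises at one end and lowers at the other, so the two kinds contribute equally to $m$. With $c(t)=\frac12\int z^2e^{-i\omega t}dm$, Eq.~\eqref{loc} gives
\begin{equation}
c_K(t):=K^{-1}\langle I^-(t)I^+\rangle=c(t)+(1+|t|)\,O(K^{-\infty}).
\label{cK}
\end{equation}

\textbf{Lemma 2.} \emph{Under (L), the following hold.}

(i) \emph{We have $c\in L^2$. Hence $m=d\omega\,\nu_\omega(dz)$, and $\rho(\omega)=\int z^2\nu_\omega(dz)$ lies in $L^1\cap L^2$.}

(ii) \emph{For sites $i,j$ at distance $d$ and $T\ge1$, on the ring or the infinite chain,}
\[
\E\iint\frac{\mu_i(d\omega)\,\mu_j(d\omega')}{1+T^2(\omega-\omega')^2}\le\frac C{(1+d)^2}+\frac CT .
\]

(iii) \emph{Define $e$ by $G(t,w)=K^2|c_K(t)|^2+K^2|c_K(w)|^2+Ke(t,w)$. The average of $|e|$ over any rectangle $[-T_1,T_1]\times[-T_2,T_2]$ is at most $C$, uniformly in $K$.}

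\emph{Proof.} (i) Adding $\pi/t$ to all fields reverses the sign of $K^{-1}\tr I^-(t)I^+$, whose modulus is at most $1/2$. It changes the law of the fields by at most $\pi K/(2W|t|)$ in total variation. Thus $|c_K(t)|\le\pi K/(4W|t|)$. Taking $K=\lceil|t|^{1/4}\rceil$ in Eq.~\eqref{cK} gives $c(t)=O(|t|^{-3/4})$.

(ii) Bounded $d$ is covered by the moment bounds. Otherwise replace $T$ by $T'=\min\{T,d^2\}$. This increases the kernel and makes its Lipschitz constant at most $d^2$. For $r=\lfloor d/10\rfloor$, the measures $\mu_i^{(r)}$ and $\mu_j^{(r)}$ are independent. By Eq.~\eqref{loc}, we may therefore replace both $\mu_i$ and $\mu_j$ by $\rho(\omega)d\omega$, with error $O(d^{-\infty})$. The resulting integral is at most $\pi\|\rho\|_2^2/T'$.

(iii) Expand the four operators in $G$ into the $O_\alpha$. Time evolution multiplies matrix elements by phases. So each factor changes $\sigma$ only inside its arc, and changes the magnetization by $\pm1$. In a nonzero trace, each connected group of overlapping arcs must be neutral. Either all four arcs are connected, or they form two disjoint pairs, $(12)(34)$ or $(41)(23)$. In the latter cases, each pair returns the configuration to its starting point, and the term is an average of a product of two diagonal matrix elements.

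Sum these products over all labels, dropping the condition that the two pairs be disjoint. This adds only connected quadruples, and gives
\[
G(t,w)=\E|F_+(t)|^2+\E|F_-(w)|^2+O(K),\qquad F_\pm(t)=\langle\sigma|I^\mp(t)I^\pm|\sigma\rangle .
\]
The error is uniform in $t$ and $w$. Indeed, there are at most $CK(1+r_1+\dots+r_4)^3$ connected quadruples with given radii, and each is bounded by the product of four factors $(\E\|O_\alpha\|^4)^{1/4}$.

Since $|\E F_\pm|=K|c_K|$, it remains to show that $\int_{-T}^T\operatorname{Var}F_\pm\,dt\le CKT$. Each $F_\pm$ is a sum over $i$ of Fourier transforms of the raising or lowering part of $\mu_i$. By Eq.~\eqref{loc}, two terms at distance $d$ have covariance $(1+|t|)O(d^{-\infty})$. This settles $T\le1$.

For $T>1$, integrate the variance against $e^{-|t|/T}$, whose Fourier transform is $2T/(1+T^2\omega^2)$. The pairs with $d>T$ contribute $O(K)$. For $d\le T$, the subtracted product of means has a nonnegative integral and can be dropped. By (ii), these pairs contribute at most $CKT\sum_{d\le T}[(1+d)^{-2}+T^{-1}]\le CKT$. $\square$

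\subsection{Removing far-detuned lines}

In this subsection and the next, $A$ and $\tau$ are fixed and constants may depend on them. Let $V^M$ be the convolution of $V$ with $\psi_M(\tau)=M\psi(M\tau)$, for $M\ge1$. This multiplies the matrix element of each line by $\chi_M(\epsilon)$, where $\epsilon=K(\omega-h)$. The removed lines leave behind a Lamb shift
\[
\delta(h)=\frac{A^2}2\operatorname{Im}\int_0^\infty e^{iht}c(t)\,dt,\qquad\delta\in L^2 .
\]
Let $U^M$ be generated by $V^M$, and let $\tilde U^M$ be generated by $V^M+\delta S^z$.

\textbf{Lemma 3.} \emph{Under (L), $\lim_{M\to\infty}\limsup_{K\to\infty}\|U-\tilde U^M\|_2=0$.}

\emph{Proof.} By Lemma 2 and Eq.~\eqref{cK}, $\beta(K(\tau+3))$ is bounded in $K$. Let $\Delta$ have length $T$. The kernel of $Y$ is the indicator $k_\Delta$ of a triangle, and that of $Y^M$ is $k^M_\Delta=k_\Delta*(\psi_M\otimes\psi_M)$. The latter is bounded by $\min\{1,CT^2M^2\}$ and is supported in a square of side $T+2/M$. Equations \eqref{lin} and \eqref{Qb} give $\|Z\|_2\le C\sqrt T$ and $\|Y\|_2\le CT$ for both $V$ and $V^M$, uniformly in $K$ and $M$. By Lemma 1,
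\[
\|U(\Delta)-\Gamma(\Delta)\|_1,\ \|U^M(\Delta)-\Gamma^M(\Delta)\|_1\le CT^{3/2},\qquad\|U^M(\Delta)-1\|_2\le C\sqrt T .
\]
The generators of $U^M(\Delta)e^{-iT\delta S^z}$ and $\tilde U^M(\Delta)$ differ by $\delta\,(U^MS^zU^{M\dagger}-S^z)$. By the Cauchy--Schwarz inequality, this is $O(\sqrt T)$ in $\|\cdot\|_1$. Hence $\|\tilde U^M(\Delta)-\Gamma^M(\Delta)e^{-iT\delta S^z}\|_1\le CT^{3/2}$.

Summed over $2^n$ equal intervals, all these errors are $O(2^{-n/2})$. It therefore suffices to show, for a fixed $\Delta$ and in the stated order of limits, that
\[
\|Z-Z^M\|_2\to0,\qquad\|\Lambda-\Lambda^M+iT\delta S^z\|_2\to0 .
\]
The first limit follows from Eq.~\eqref{lin}. For the second, we treat fluctuations and means separately.

Put $k=k_\Delta-k^M_\Delta$. Subtracting the mean removes the term $K^2|c_K(t)|^2$ from $G$ in Eq.~\eqref{quad}:
\[
\|Q[k]-\langle Q[k]\rangle\|_2^2=\frac{\pi A^4}8\int d\lambda\,du\,du'\,k(u+\lambda,u)k(u'+\lambda,u')\Big[K|c_K(K(u-u'))|^2+e(K\lambda,K(u-u'))\Big].
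\]
Here $|k|\le1$, and $k$ vanishes beyond distance $2/M$ from the boundary of the triangle. By Young's inequality, the first term is at most $C\iint k^2\le C/M$. For $|\lambda|>2/M$ we have $\int|k(u+\lambda,u)|du\le C/M$, so Lemma 2(iii) bounds this part of the second term by $C/M$. The strip $|\lambda|\le2/M$ also contributes at most $C/M$, by Lemma 2(iii) applied to a thin rectangle.

For any kernel, the mean is
\[
\langle Q[k]\rangle=\frac{A^2}4\int dt\,e^{iht}c_K(t)\int du\,k(u+t/K,u).
\]
For $k_\Delta$, it converges in $L^2(dh)$ to $\frac{A^2T}4\int_0^\infty e^{iht}c\,dt$ as $K\to\infty$. For the continuous kernel $k_\Delta^M$, it converges to a real multiple of $\int_{-\infty}^\infty e^{iht}c\,dt$. This function is real and does not contribute to $\Lambda^M$. So the mean of the $\uparrow$ block of $\Lambda-\Lambda^M$ tends to $-iT\delta/2$. The $\downarrow$ block has the complex conjugate mean. $\square$

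\subsection{Poisson limit}

Let $P_h[\chi]$ be the mean flip probability in the gas \eqref{gas}, so that $D[\chi]=\int P_h[\chi]\,dh$. If $\chi$ has compact support in $\mathbb R\times(0,\infty)$, only finitely many spins are coupled. Duhamel's formula gives
\begin{equation}
\big|P_h[\chi]^{1/2}-P_h[\chi']^{1/2}\big|^2\le CA^2\tau^2\int z^2|\chi-\chi'|^2\,d\epsilon\,\nu_h(dz).
\label{cont}
\end{equation}
This defines $P_h[\chi_M]$ and $D[\chi_M]$ by continuity. We now compute the large-$K$ limit for $\tilde U^M$ at fixed $M$. The strategy resembles the proof of Poisson statistics in the Anderson model \cite{Minami}.

\emph{Step 1: truncation.} Multiply the lines of the chain by $\chi(\epsilon,z)$ instead of $\chi_M(\epsilon)$. The change of $V^M$ has squared norm $\frac{A^2}8\int z^2|\chi-\chi_M|^2d\epsilon\,dm_K$, where $m_K$ is the ring version of $m$. Lines of diameter above $r$ have small total weight. There are at most $2^r$ other lines per anchor, and $\int z^4dm_K$ is bounded. So lines with very small or very large $z$ also have small weight.

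By Eq.~\eqref{duh}, we may thus keep only diameters up to $r$ and use a compactly supported Lipschitz $\chi$, with an arbitrarily small error that is uniform in $K$. The same truncation is harmless in the gas. In Steps 2 and 3, $\nu_h$ counts only the kept lines.

Next replace frequencies and complex amplitudes by their approximations of range $\ell=\lfloor\sqrt K\rfloor$. This costs $O(K^{-\infty})$. The data of a line now depend only on sites within $4\ell$ of its anchor. Call a line \emph{active} if $\chi(\epsilon,z)\ne0$.

\emph{Step 2: active lines are isolated.} Let $n_2(h)$ be the expected number of ordered pairs of distinct active lines of $\sigma$ whose anchors are within $10\ell$. A given pair is active on a set of $h$ of measure at most $C/K$. It can be active only if its frequencies differ by at most $C/K$ and both amplitudes exceed some $z_0>0$. Therefore
\[
\int n_2\,dh\le C\sum\mathbb P\big(|\omega-\omega'|\le C/K,\ z,z'\ge z_0/2\big)+O(K^{-\infty}).
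\]
The sum runs over pairs of flipped sets on the infinite chain, with one anchor at $0$ and the other within $10\ell$. By Lemma 2(ii) with $T=K$, distances above $d_0$ contribute at most $C/d_0+C\ell/K$. Each of the finitely many remaining terms tends to zero by (N). Thus $\int n_2\,dh\to0$. The same argument applies to lines in any fixed compact subset of $\mathbb R\times(0,\infty)$.

Call $\sigma$ \emph{bad} if it has an active line such that, at one of its two end configurations, another active line is anchored within $10\ell$ of it. Flipping a fixed set of sites preserves the uniform measure, so $\mathbb P(\text{bad})\le2n_2$.

Let $\sigma$ be good, with $n$ active lines. The region on which any line depends meets at most one of their flipped sets. Performing any subset of the $n$ transitions therefore leaves the active lines and their data unchanged. The resulting $2^n$ configurations are all good, and they span an invariant subspace. On it, after removing phases by rotations about $z$, the dynamics is exactly that of Eq.~\eqref{gas} with $n$ spins, plus the term $\delta S^z$. The initial state on this subspace is maximally mixed.

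\emph{Step 3: independence.} For compactly supported Lipschitz $\varphi$, continuity of translations in $L^1$ gives
\[
\E\sum_{\rm lines}\varphi(\epsilon,z)=\int\varphi\,d\epsilon\,\nu_{h+\epsilon/K}(dz)+o(1)\longrightarrow\int\varphi\,d\epsilon\,\nu_h(dz)\quad\text{in }L^1(dh).
\]
Every sequence of sizes thus has a subsequence along which, for almost every $h$, the intensities converge vaguely and the pair counts of Step 2 vanish.

We use the Chen--Stein bound \cite{AGG}. Consider a sum of indicators, each independent of all indicators outside its neighborhood. Its total variation distance from a Poisson variable of the same mean is at most $2(b_1+b_2)$. Here $b_1$ sums products of means over neighbors, and $b_2$ sums means of products over distinct neighbors. For the number of lines in a finite union of boxes, $b_1=O(\ell/K)$ and $b_2\to0$. Means and void probabilities therefore converge, and the points $(\epsilon,z)$ converge to the Poisson process of intensity $d\epsilon\,\nu_h(dz)$ \cite{Kallenberg}.

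The flip probability is a bounded continuous function of these points. Its mean is at most the expected number of active lines, which is dominated by a sequence converging in $L^1(dh)$. We may therefore integrate the convergence over $h$.

\emph{Step 4: the Lamb shift drops out.} Remove the truncations of Step 1. In a rotating frame, the term $\delta S^z$ translates all $\epsilon_k$ by $-\delta$. The Poisson law is invariant under this translation, so its only effect is to replace $\chi_M(\epsilon)$ by $\chi_M(\epsilon+\delta)$. By Eq.~\eqref{cont}, the squared change of $P_h^{1/2}$ is at most
\[
\min\{1,C\rho\delta^2/M\}\le CM^{-1/2}\rho^{1/2}|\delta| ,
\]
whose integral is $O(M^{-1/2})$. With Lemma 3, we obtain
\[
\lim_{M\to\infty}\limsup_{K\to\infty}\big|(\pi sR_K/4)^{1/2}-D[\chi_M]^{1/2}\big|=0 .
\]
This proves that both limits in Eq.~\eqref{limit} exist and agree. $\square$

\subsection{Weak coupling}

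Let $\chi$ be compactly supported and even in $\epsilon$, with $|\chi|\le1$. All error bounds below are uniform in $\chi$, so they pass to the limit \eqref{limit}. Keep only the Poisson points in a set $\cS$ that is symmetric under $\epsilon\to-\epsilon$. On an interval of length $T$, with $g=\min\{T,1/|\epsilon|\}$, we claim that
\begin{equation}
\|Z\|_2^2\le CA^2\int_{\cS}z^2g^2\,d\epsilon\,dm,\qquad
\|Y\|_2^2\le CA^4T^2\Big(\|\rho\|_2^2+\int_{\cS}z^4g^2\,d\epsilon\,dm\Big).
\label{xy}
\end{equation}

The first bound follows from the orthogonality of the $s_k^+$. For the second, the $\uparrow$ block of $Y$ is
\[
-\frac{A^2}4\sum_{k,l}z_kz_l\chi_k\chi_l\,q(\epsilon_k,\epsilon_l)\,s_k^-s_l^+,\qquad q(\epsilon,\epsilon')=\iint k_\Delta\,e^{-i\epsilon\tau+i\epsilon'\tau'} .
\]
The terms with $k\ne l$ are orthogonal to each other and to the rest. Since $\iint|q|^2=2\pi^2T^2$, they contribute at most $CA^4T^2\rho(h)^2$ at each $h$.

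The terms with $k=l$ form a sum over the Poisson points whose spin is down. Its variance is at most $CA^4T^2\int_{\cS}z^4g^2d\epsilon\,\nu_h(dz)$, because $|q(\epsilon,\epsilon)|\le2Tg$. In its mean, the imaginary part of $q(\epsilon,\epsilon)$ is odd and cancels. The real part is nonnegative with integral $\pi T$, so the mean has modulus at most $CA^2T\rho(h)$. The $\downarrow$ block is treated identically, and integration over $h$ gives Eq.~\eqref{xy}.

\emph{Proof of Eq.~\eqref{zero}.} Take $\cS=\{|\epsilon|\ge\epsilon_0z^2\}$. The probability of having a point outside $\cS$, integrated over $h$, is at most $2\epsilon_0\int z^2dm=2\epsilon_0$. At fixed $z$, $\int_{\cS}g^2d\epsilon\le\min\{4T,2/(\epsilon_0z^2)\}$. Equation \eqref{xy} therefore gives
\[
y_n\le Cs2^{-n}\big(\|\rho\|_2^2+\epsilon_0^{-1}\big)^{1/2},\qquad x_n^2\le C\min\{s2^{-n},\zeta(A)\},
\]
where $\zeta(A)=\int\min\{sz^2,A^2/\epsilon_0\}\,dm$. By dominated convergence, $\zeta(A)\to0$ as $A\to0$.

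Deleting the factors $e^Z$ from $\Gamma_n$ costs at most $2^nx_n$ in $\|\cdot\|_2$ and leaves an operator that commutes with $S^z$. Lemma 1 now gives
\[
D[\chi]\le2\epsilon_0+C_{s,\epsilon_0}2^{-n/2}+C4^n\zeta(A),
\]
with constants independent of $A$. Let $A\to0$, then $n\to\infty$, then $\epsilon_0\to0$. $\square$

\emph{Proof of Eq.~\eqref{bessel}.} Now $\tau=\theta/A$, and constants may depend on $\theta$. Call a point \emph{near} if $|\epsilon|\le\Omega A$ and $1/\Omega\le z\le\Omega$, and let $\cS$ be the complement. Rescaling $\epsilon$ by $A$ in Eq.~\eqref{xy} gives
\[
x_n^2\le A2^{-n}\gamma_n,\qquad y_n^2\le C4^{-n}\big(A^2+A2^{-n}\gamma_n\big).
\]
Because $\int(z^2+z^4)dm<\infty$, the numbers $\gamma_n$ can be chosen uniformly bounded and independent of $A$, with each tending to zero as $\Omega\to\infty$. By Lemma 1, the gas restricted to $\cS$ has integrated flip probability at most $A\,o_\Omega(1)+CA^{3/2}$. By the same lemma, its propagator satisfies $\|U_{\cS}-1\|_2\le C\sqrt A$ at all times up to $\tau$.

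The number of near points is Poisson with mean at most $2A\Omega^3\rho(h)$, and it is independent of the points in $\cS$. There are three cases.

\begin{itemize}
\item With no near point, the bound just obtained applies.
\item Two or more near points contribute $O_\Omega(A^2)$, since $\rho\in L^2$.
\item With one near point, let $V_1$ be its coupling and $U_1$ the propagator of $V_1$ alone. The full generator differs from that of $U_{\cS}U_1$ by $V_1-U_{\cS}V_1U_{\cS}^\dagger$, and $\tau\|V_1\|\le\theta\Omega$. By Duhamel's formula and the Cauchy--Schwarz inequality in $h$, replacing the full propagator by $U_1$ costs at most $C_\Omega A\|\rho\|_2\sqrt A$.
\end{itemize}

As the cutoff is removed, $\chi\to1$ on the near set. A single spin then gives the flip probability
\[
p_1=\frac12\,\frac{A^2z^2}{\epsilon^2+A^2z^2}\sin^2\Big(\frac\tau2\sqrt{\epsilon^2+A^2z^2}\Big)\le CA^2z^2\min\{\tau,1/|\epsilon|\}^2 .
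\]
Its integral over $\cS$ is $A\,o_\Omega(1)$. Letting $A\to0$ and then $\Omega\to\infty$, we find $\pi sR/4=\int p_1\,d\epsilon\,dm+o(A)$. Finally, the identity $\int d\epsilon\,\sin(\tau\sqrt{\epsilon^2+v^2})/\sqrt{\epsilon^2+v^2}=\pi J_0(v\tau)$ gives
\[
\int p_1\,d\epsilon=\frac\pi4A^2z^2\int_0^\tau J_0(Az\tau')\,d\tau' .
\]
Dividing by $\pi s/4$ yields Eq.~\eqref{bessel}. $\square$

\subsection{Examples}

\emph{Ising exchange.} For $H_i=B_iI^z_i+JI_i^zI^z_{i+1}$, take $\cU=1$. Lines are single flips with $z=1$, and their frequencies are $B_i$ plus a shift that does not depend on the fields. So (L) and (N) hold.

\emph{Heisenberg chain with broken bonds.} Let $\mathbb P(J_i=0)>0$. Diagonalize each connected segment by a fixed measurable rule that preserves magnetization. Segment lengths have exponential tails, which gives (L).

Frequencies in different segments almost surely differ, because a common shift of the fields of one segment shifts all of its frequencies. Within a segment, a coincidence requires $E_a=E_b$ or $E_a+E_b=2E_c$ for distinct eigenstates. The product of all these differences is symmetric in the eigenvalues, and hence a polynomial in the fields. Its leading homogeneous part is its value without exchange, which is a product of nonzero linear forms. The polynomial is thus almost surely nonzero, which gives (N).

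\emph{Random-matrix bath.} In each magnetization sector, independently, give $H_0$ independent standard Gaussian eigenvalues and Haar-random eigenvectors. Consider a sector of dimension $d$, let the next higher one have dimension $d'$, and put $\Theta=I^-I^+$. We use traces normalized within sectors. Averaging over the higher sector replaces $O(t)$ by $pO+(1-p)\tr O$, with $0\le p\le e^{-t^2}+1/d'$. The lower sector, which has weight $2^{-K}d$, therefore contributes to $|G|$ at most
\[
p\tr\Theta^2+\frac d{d'}\,\E|\tr\Theta e^{iH_0w}|^2\le\Big[e^{-t^2}+\frac d{d'}e^{-w^2}+\frac2{d'}\Big]\tr\Theta^2 .
\]
Sectors with $d/d'>2$ have exponentially small weight, and the full trace of $\Theta^2$ is $K^2/2$. Hence $|G|\le K^2(e^{-t^2}+e^{-w^2})$ up to a term exponentially small in $K$, and (E) holds.

\subsection{Weight of the autocorrelation spectrum}

The spectrum used in Ref.~\cite{Het} has total weight $\sum_{nm}p_np_m|S^z_{nm}|^2\le\frac14\max_np_n$, where $p_n$ are the populations of the eigenstates of $H$ in a pure initial state. Take $h=0$, $J_i=J\ne0$ and the N\'eel state.

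The Hamiltonian $H$ differs from that of the open chain, $H_{\rm op}$, by an operator of norm $O(1)$. So an eigenvector of energy $E_n$ has a component of norm $O(K^{-1/4})$ in the subspace $|H_{\rm op}-E_n|>K^{1/4}$.

In the N\'eel state, $H_{\rm op}$ has variance $(K-1)J^2/4$. For a chain with bounded nearest-neighbor terms, in a product state with extensive variance, the standardized energy converges to a Gaussian \cite{HMH}. The weight of the N\'eel state in any window of width $2K^{1/4}$ therefore tends to zero, uniformly in the position of the window. It follows that $\max_np_n\to0$.

\end{document}
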